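\documentclass[11pt,a4paper,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tM}{\tilde M}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Ghost-free supersymmetric extensions of all generalized Galileons in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an $N=1$ superspace action for the generalized Galileons in three dimensions, potentials included. The auxiliary field carries no derivatives and the fermion operator is of first order, even off shell. We then prove, in any dimension, that the time derivatives left in the multi-fermion terms are removed by finitely many local field redefinitions with local inverses. It follows that, around any vacuum with a positive kinetic term, every generalized Galileon has a supersymmetric extension which is ghost-free to all orders in the fermions. The same theorem removes the apparent ghosts of the four-dimensional quartic super-Galileon. We also show that the earlier three-dimensional extensions with a superpotential do propagate ghosts.
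\end{abstract}

\maketitle

\section{Introduction}

Scalar theories with derivative self-interactions appear in inflation \cite{kinf}, in modified gravity \cite{NRT} and on the world volume of branes \cite{dRT}. A distinguished place among them belongs to the generalized Galileons \cite{Horndeski,DGSZ}, whose field equations are of second order and which therefore avoid the Ostrogradsky ghost. This class contains the $P(X,\phi)$ models and the ordinary, conformal and DBI Galileons, with any potential.

Whether this property survives supersymmetrization has been studied for some time. Extensions of $P(X,\phi)$ models were given in \cite{KLO1,Adam}. In four dimensions the Galileons of \cite{KLO2} contain ghosts at cubic order \cite{KLO3}, a quartic super-Galileon with a second order scalar equation was found in \cite{FGK}, and the possible amplitudes were analyzed in \cite{Elvang}. In three dimensions Queiruga \cite{Q} supersymmetrized the cubic and quartic Galileons, built extensions of arbitrary scalar models, and argued that an auxiliary field $F$ which is algebraic in the bosonic sector stays algebraic in the full theory. Two problems remain.

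The first concerns potentials. The Galileon actions of \cite{Q} use the solution $F=0$. The general construction of that paper allows $F\neq0$, but we will see that the fermion then obeys a second order equation and has states of negative norm.

The second concerns the multi-fermion terms. Super-Galileons contain interactions $(\pa\psi)^4$ which are quadratic in $\dot\psi$. The degeneracy conditions of \cite{KSY1,KSY2} were designed to control terms of this kind. For the model of \cite{FGK} the resulting puzzle was pointed out in \cite{RWY}, where a resolution was suggested but not proved. For Dirac fermions in scalar-tensor theories, it was shown in \cite{DGS} and recently in \cite{GT} that higher derivatives multiplying fermion bilinears do not change the number of degrees of freedom. These works expand the fields in Grassmann generators and study the body of the constraint matrix. They do not give a local change of variables to a canonical theory.

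The goal of this paper is to solve both problems. We give one superspace action for the whole class of three-dimensional generalized Galileons, and we prove that it is exactly and locally equivalent to a canonical system with one scalar and one Majorana fermion of positive norm.

The paper is organized as follows. Sec.~II fixes the notation and the meaning of ``ghost-free''. In Sec.~III we reduce the scalar models to a normal form and treat the part without second derivatives. In Sec.~IV we introduce the invariant that supplies the Galileon terms. Sec.~V contains the reduction to canonical form, the main result (Theorem~\ref{main}) and the comparison with earlier models. Sec.~VI is a summary. Two appendices collect some identities and a component calculation.

\section{Supersymmetric higher-derivative actions in three dimensions}

We take $\eta=\mathrm{diag}(-,+,+)$ and the real matrices $\gamma^a=(i\sigma_2,\sigma_1,\sigma_3)$, so that $\gamma^a\gamma^b=\eta^{ab}+\epsilon^{abc}\gamma_c$. For real anticommuting spinors $\bar\psi=i\psi^T\gamma^0$, and
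\begin{equation}
\bar\psi\chi=\bar\chi\psi,\qquad \bar\psi\gamma^a\chi=-\bar\chi\gamma^a\psi,\qquad \mathrm{tr}(\chi\bar\psi)=-\bar\psi\chi .
\end{equation}
The real superfield is $\Phi=\phi+\bar\theta\psi+\frac12\bar\theta\theta F$, with $D\Phi|=\psi$ and $D^2\Phi|=F$. We abbreviate
\begin{gather}
\pi_a=\pa_a\phi,\quad \Pi_{ab}=\pa_a\pa_b\phi,\quad Y=\pi^a\pi_a,\quad M=F+\slashed\pi,\quad \tM=F-\slashed\pi,\nonumber\\
J_{ab}=\bar\psi\gamma_b\pa_a\psi,\qquad \Sigma_{ab}=\pa_a\bar\psi\,\pa_b\psi .
\end{gather}
Supersymmetry acts by $\delta\phi=\bar\varepsilon\psi$, $\delta\psi=M\varepsilon$ and $\delta F=\bar\varepsilon\slashed\pa\psi$.

A \emph{jet} is a field or one of its derivatives. A \emph{local function} depends on finitely many jets, smoothly on the bosonic ones and polynomially on the fermionic ones. Its \emph{degree} is the number of fermions, and $\cL_{2n}$ is the part of $\cL$ of degree $2n$. The sign $\simeq$ means equality up to a total derivative.

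Every even local function $U$ is the lowest component of a superfield. The other components are defined by $\delta U=\bar\varepsilon\psi_U$ and $\delta\psi_U=(F_U+\slashed\pa U)\varepsilon$, and $\int d^2\theta\,U=F_U$. For a product
\begin{equation}
F_{UU'}=UF_{U'}+U'F_U-\bar\psi_U\psi_{U'} .\label{prod}
\end{equation}
To find $F_U$ we take half the trace of the matrix that multiplies $\varepsilon$ in $\delta\psi_U$. A term $(\delta\tM)\chi$ contributes $\pa_a\bar\psi\gamma^a\chi$ to this half trace. For instance $U=\bar\psi\psi$ has $\psi_U=2\tM\psi$ and $F_U=2(F^2-Y-\bar\psi\slashed\pa\psi)$. Hence, for any $\Lambda$ and any superpotential $W(\phi)$,
\begin{align}
\int d^2\theta\,\Big(\tfrac14\Lambda\,\overline{D\Phi}D\Phi+W\Big)={}&\tfrac12\Lambda\,(F^2-Y-\bar\psi\slashed\pa\psi)+W'F-\tfrac12W''\bar\psi\psi\nonumber\\
&-\tfrac12\bar\psi M\psi_\Lambda+\tfrac14\bar\psi\psi\,F_\Lambda .\label{typeII}
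\end{align}

We say that the fermion operator is of \emph{first order} if
\begin{equation}
\cL_2\simeq-\tfrac12K^{ab}J_{ab}-\tfrac12m\bar\psi\psi \label{first}
\end{equation}
for some bosonic local functions $K^{ab}$ and $m$. The term with a time derivative is then $\frac i2\psi^Tk\dot\psi$, where $k=-K^0{}_b\gamma^0\gamma^b$ is a symmetric matrix. Let $\sim$ denote equality of bilinears up to total derivatives and terms of the form (\ref{first}). Since
\begin{equation}
2\,\pa_a\bar\psi\gamma_c\pa_b\psi=\pa_aJ_{bc}-\pa_bJ_{ac},\label{curl}
\end{equation}
any matrix-valued bosonic coefficient $\Gamma^{ab}$ satisfies
\begin{equation}
\pa_a\bar\psi\,\Gamma^{ab}\pa_b\psi\sim-\bar\psi\,\Gamma^{ab}\pa_a\pa_b\psi\sim-\pa_a\pa_b\bar\psi\,\Gamma^{ab}\psi\sim\tfrac12\mathrm{tr}(\Gamma^{ab})\,\Sigma_{ab}.\label{rule}
\end{equation}

Finally, we call a model \emph{ghost-free} near a bosonic configuration if the following holds there. After the momentum $p$ of $\phi$ is introduced as an auxiliary variable, a local field redefinition with a local inverse brings the full Lagrangian to the form
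\begin{equation}
\cL\simeq p\,\dot\phi+\tfrac i2\psi^T\dot\psi-H\pm\tfrac12y^2 .\label{can}
\end{equation}
Here $y$ is the redefined auxiliary field, $H$ is a local function of $\phi,p,\psi$ and their \emph{spatial} derivatives, and the bosonic part of $H$ is strictly convex in $p$. Such a model has the Cauchy data and the brackets of the free multiplet.

\section{General models and the auxiliary field}

Let $e_n$ be the elementary symmetric polynomials of the matrix $\Pi^a{}_b$. The generalized Galileons in three dimensions are
\begin{equation}
L=\sum_{n=0}^{3}g_n(\phi,Y)\,e_n .\label{gg}
\end{equation}
Up to total derivatives, they exhaust the Lorentz invariant Lagrangians that depend on at most two derivatives, are polynomial in $\Pi$ and have second order field equations \cite{DGSZ}. We assume smooth coefficients.

Define $T_0=\eta$, $T_n=e_n\eta-\Pi T_{n-1}$ and $\ell_n=T_n^{ab}\pi_a\pi_b$. These tensors obey $\pa_aT_n^{ab}=0$, $T_{n-1}^{ab}\Pi_{ab}=ne_n$ and $T_3=0$, and also
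\begin{equation}
\epsilon^{abc}\epsilon^{def}\Pi_{be}\eta_{cf}=-T_1^{ad},\qquad \epsilon^{abc}\epsilon^{def}\Pi_{be}\Pi_{cf}=-2T_2^{ad}.\label{epseps}
\end{equation}
For $n\geq1$ the function $h=\int_0^1t^{n-1}g_n(\phi,t^2Y)\,dt$ solves $2Yh_Y+nh=g_n$, so that
\begin{equation}
\pa_a\big(hT_{n-1}^{ab}\pi_b\big)=g_ne_n-2h_Y\ell_n+h_\phi\ell_{n-1}.
\end{equation}
Since $\ell_0=Y$ and $\ell_3=0$, every model (\ref{gg}) is equivalent to one of the form
\begin{equation}
L=P(\phi,Y)-2\alpha(\phi,Y)\,\ell_1-4\beta(\phi,Y)\,\ell_2\label{normal}
\end{equation}
with smooth $P$, $\alpha$ and $\beta$. We work with this form from now on. The potential is $V(\phi)=-P(\phi,0)$.

For the first term we follow the idea of \cite{Adam}, which is to decouple $F$ from $\pa\phi$ in the bosonic sector. In (\ref{typeII}) we choose the smooth function
\begin{equation}
\Lambda(\phi,Y,F)=-2\int_0^1P_Y\big(\phi,\,tY+(1-t)F^2\big)\,dt .\label{Lam}
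\end{equation}
The bosonic part of (\ref{typeII}) is then
\begin{equation}
P(\phi,Y)+R(\phi,F),\qquad R=W'F-P(\phi,F^2).\label{R}
\end{equation}
The fermion operator is of first order, because $\psi_\Lambda$ contains at most one derivative of $\psi$. The only derivative of $F$ occurs in $\frac12\bar\psi\psi\,\Lambda_Y\pi^a\pa_aF$. It is removed by writing $\Lambda_Y$ as an $F$-derivative and integrating by parts.

We want $R$ to vanish when $F$ is eliminated. Suppose that a smooth function $F_0(\phi)$ satisfies
\begin{equation}
P-2YP_Y=0,\qquad P_Y+2YP_{YY}\neq0\qquad\text{at } Y=F_0(\phi)^2,\label{F0}
\end{equation}
and set $W'=2F_0P_Y(\phi,F_0^2)$. Then $R=R_F=0$ and $R_{FF}\neq0$ at $F=F_0$. By Taylor's formula
\begin{equation}
R=\pm\tfrac12y^2,\qquad y=(F-F_0)\times(\text{smooth positive function}),\label{y}
\end{equation}
near $F=F_0$. For $P=-\frac12Y-\frac12v(\phi)^2$ this holds globally, with $\Lambda=1$, $F_0=v$ and $W'=-v$.

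Now let $\phi=\phi_0$ be a \emph{vacuum}, by which we mean a constant solution with $\kappa=-2P_Y(\phi_0,0)>0$. We can write $P-2YP_Y=-V+\frac12Yu(\phi,Y)$ with $u$ smooth and $u(\phi_0,0)=\kappa$. If $V=\frac12v^2$, the first condition in (\ref{F0}) follows from
\begin{equation}
F_0\sqrt{u(\phi,F_0^2)}=v(\phi).
\end{equation}
When $v(\phi_0)$ is small, the implicit function theorem gives a small smooth solution near $\phi_0$, and the second condition holds by continuity. A constant in $L$ does not affect the dynamics. We may therefore always make $V(\phi_0)$ small and positive and take $v=\sqrt{2V}$. If $V$ is analytic and has a local minimum at $\phi_0$, we may instead set $V(\phi_0)=0$. Then $V$ vanishes identically or to even order, so $v$ can be chosen analytic, and $F_0(\phi_0)=0$. We have shown the following.

\begin{lemma}\label{lemF}
Near any vacuum, after adding a constant to $L$, there is a smooth solution of (\ref{F0}) with $|F_0(\phi_0)|$ as small as desired. If $V$ is analytic with a local minimum at $\phi_0$, there is one with $F_0(\phi_0)=0$.
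\end{lemma}

\section{Supersymmetric Galileons in three dimensions}

In \cite{Q} the Galileon terms are obtained by letting $\Lambda$ depend on $\Pi$. We use a different invariant, whose $\epsilon$ structure resembles that of the four-dimensional quartic term of \cite{FGK}:
\begin{equation}
\cL_G=\int d^2\theta\;\epsilon^{abc}\,\pa_a\Phi\,\big(\alpha\,\eta_{cd}+\beta\,\pa_c\pa_d\Phi\big)\,\overline{D\Phi}\,\gamma^d\,\pa_bD\Phi .\label{LG}
\end{equation}
Here $\alpha$ and $\beta$ are the functions in (\ref{normal}), evaluated on $\Phi$.

\begin{lemma}\label{lemG}
For arbitrary $\alpha(\phi,Y)$ and $\beta(\phi,Y)$, the bosonic part of $\cL_G$ is $-2\alpha\ell_1-4\beta\ell_2$ up to a total derivative. The fermionic part is at most linear in $F$. The fermion operator is of first order for all $\phi$ and $F$, on or off shell.
\end{lemma}

\emph{Proof.} The integrand is $B^b{}_dJ_b{}^d$, where $B^b{}_d=\epsilon^{abc}\pi_aS_{cd}$ and $S_{cd}=\alpha\eta_{cd}+\beta\Pi_{cd}$. The rules of Sec.~II give
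\begin{align}
\psi_{J_b{}^d}&=\tM\gamma^d\pa_b\psi-\pa_b\tM\gamma^d\psi,\label{psiJ}\\
F_{J_b{}^d}&=2\big(F\Pi_b{}^d-\pi^d\pa_bF+\epsilon^{fed}\pi_f\Pi_{be}\big)+\pa_e\bar\psi\gamma^e\gamma^d\pa_b\psi-\pa_b\pa_e\bar\psi\gamma^e\gamma^d\psi,\label{FJ}\\
\psi_{B^b{}_d}&=\epsilon^{abc}\Big[S_{cd}\pa_a\psi+\pi_a\big(S_{cd,\phi}\psi+2S_{cd,Y}\pi^e\pa_e\psi+\beta\,\pa_c\pa_d\psi\big)\Big].\label{psiB}
\end{align}
By (\ref{prod}), $\cL_G=BF_J+JF_B-\bar\psi_B\psi_J$. Since $B$ depends on $\phi$ only, each of these terms is at most linear in $F$.

The bosonic part comes from the first three terms of (\ref{FJ}). The first drops out because $S\Pi$ is symmetric. The second gives
\begin{equation}
-\beta\,\epsilon^{abc}\pa_a\phi\,\pa_bF\,\pa_cY=-\pa_b\big(F\beta\,\epsilon^{abc}\pa_a\phi\,\pa_cY\big),
\end{equation}
where we used that $\beta$ depends only on $\phi$ and $Y$. The third gives $-2\alpha\ell_1-4\beta\ell_2$ by (\ref{epseps}).

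For the bilinear part we define
\begin{equation}
I_1=\beta\,\epsilon^{abc}\pi_a\Pi_c{}^d\Sigma_{bd},\qquad I_2=\epsilon^{abc}\pi_a\,\pa_c\beta\;\pi^d\Sigma_{bd}.
\end{equation}
The bilinear part of $JF_B$ is already of first order. By (\ref{rule}), that of $BF_J$ is $\sim2B^{bd}\Sigma_{bd}=2I_1$. In $-\bar\psi_B\psi_J$ we use $\frac12\mathrm{tr}(\tM\gamma^d)=-\pi^d$ and take the four terms of (\ref{psiB}) in turn. The first is $\sim0$ because $\epsilon^{abc}\Sigma_{ab}=0$. The second has at most one derivative on the fermions. The third is
\begin{equation}
\sim2\epsilon^{abc}\pi_aS_{cd,Y}\pi^d\pi^e\Sigma_{be}=\epsilon^{abc}\pi_a\,\beta_Y\pa_cY\,\pi^e\Sigma_{be}=I_2 .
\end{equation}
The fourth has two pieces. In the one with three derivatives we integrate $\pa_c$ by parts, using $\epsilon^{abc}\pa_c\pi_a=0$ and $\epsilon^{abc}\pa_c\pa_b\psi=0$. The two pieces are
\begin{align}
-\beta\epsilon^{abc}\pi_a\,\pa_c\pa_d\bar\psi\,\tM\gamma^d\pa_b\psi&\simeq\epsilon^{abc}\pi_a\,\pa_d\bar\psi\,\pa_c(\beta\tM)\gamma^d\pa_b\psi\sim-I_1-I_2,\\
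\beta\epsilon^{abc}\pi_a\,\pa_c\pa_d\bar\psi\,\pa_b\tM\gamma^d\psi&\sim\beta\epsilon^{abc}\pi_a\Pi_b{}^d\Sigma_{cd}=-I_1 .
\end{align}
The total is $2I_1+I_2-(I_1+I_2)-I_1=0$. \hfill$\square$

\medskip
Our extension of the model (\ref{normal}) is
\begin{equation}
\cL=\int d^2\theta\,\Big(\tfrac14\Lambda\,\overline{D\Phi}D\Phi+W(\Phi)\Big)+\cL_G ,\label{action}
\end{equation}
with $\Lambda$ and $W$ as in Sec.~III. Its bosonic part is $L+R$. The Galileon couplings do not enter $R$, so they can be combined freely with a potential. Since $\cL_G$ is linear in $F$, all derivatives of $F$ can be removed by partial integration.

\subsection{The polynomial models}

Take $\Lambda=1$, constant $\alpha$ and $\beta$, and any $W$. Define
\begin{equation}
\tau^{cd}=\epsilon^{abc}\pa_a\bar\psi\gamma^d\pa_b\psi,\qquad Q=3\alpha\eta+4\beta\Pi,\qquad K=\eta+6\alpha T_1+16\beta T_2 .
\end{equation}
The complete component Lagrangian, derived in Appendix~B, is
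\begin{align}
\cL\simeq{}&-\tfrac12Y-2\alpha\ell_1-4\beta\ell_2+\tfrac12F^2+F\big(W'-Q_{ab}\tau^{ab}\big)\nonumber\\
&-\tfrac12K^{ab}J_{ab}-\tfrac12W''\bar\psi\psi-\beta\,\Sigma_{ab}\tau^{ab}.\label{poly}
\end{align}
The auxiliary field is the polynomial $F=Q_{ab}\tau^{ab}-W'$, whereas the solutions in \cite{Q} are rational in $\Pi$. For $W=0$ the action is invariant under $\Phi\to\Phi+c+b_ax^a$. For $W=\frac12m\Phi^2$ it describes massive cubic and quartic super-Galileons.

The last term of (\ref{poly}) contains $-4\beta\,\Sigma_{00}\,\pa_1\bar\psi\gamma^0\pa_2\psi$, which is quadratic in $\dot\psi$. So Lemma~\ref{lemG} does not by itself bring the action to the form (\ref{can}).

\section{The ghost problem}

Time derivatives can be removed from an effective Lagrangian order by order in a coupling, using the lowest order field equations \cite{GK,CHY}. In general this produces an infinite series with derivatives of unbounded order, and hence no exact local equivalence. Nilpotency is known to stop such series in special cases: in mechanics \cite{CHY}, for Goldstino redefinitions \cite{KT}, and when solving for an auxiliary field \cite{KS,FGK,Q}. In a field theory it does not do so automatically, because the derivatives of $\psi$ are infinitely many independent odd variables.

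We show that the expansion in the number of fermions does stop. The reduction adds derivatives at a linear rate, while the exclusion principle requires their number to grow faster than linearly. That $\cL_0$ and $\cL_2$ decide the number of degrees of freedom is in line with \cite{DGS,GT}. What we add is a finite local equivalence of the actions.

In the next statement the spacetime dimension $d$ is arbitrary. There may be several bosons $z=(\phi,p)$ and $y$, and $\psi$ has $q$ real components. The \emph{bosonic shell} is the set of bosonic jets that satisfy the field equations of $\cL_0$ and all their derivatives.

\begin{theorem}\label{red}
Let $\cL=\cL_0+\cL_2+\cL_4+\dots$ be a local Lagrangian. Suppose that, near a point of the bosonic shell,
\begin{itemize}
\item[(i)] $\cL_0\simeq p\cdot\dot\phi-H_0+\frac12\sum\pm y^2$, where $H_0$ depends only on spatial jets of $z$;
\item[(ii)] $\cL_2\simeq\frac i2\psi^Tk\dot\psi-h+\rho$, where $k$ is symmetric and positive definite, $h$ has no time derivatives of $\psi$, and the coefficients of $\rho$ vanish on the bosonic shell.
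\end{itemize}
The coefficients in (ii) may depend on any bosonic jets, and the terms of degree four or more are unrestricted. Then, near that point, a local field redefinition with a local inverse brings $\cL$ to the form (\ref{can}), with $H$ local and $H|_{\psi=0}=H_0$.
\end{theorem}

\emph{Proof.} We first replace $\psi$ by $k^{-1/2}\psi$, which sets $k=1$. On the bosonic shell every bosonic jet is a function of spatial jets of $z$. We evaluate the coefficients of $h$ there, call the result $H_2$, and absorb the difference in $\rho$. Thus $\cL_2\simeq\cL_2'+\rho$ with $\cL_2'=\frac i2\psi^T\dot\psi-H_2$. Up to constant invertible matrices, the Euler--Lagrange expressions of $\cL_0$ for the bosons and of $\cL_2'$ for the fermions are
\begin{equation}
\cE=(\dot z-G,\;y),\qquad \chi=\dot\psi-G',
\end{equation}
where $G$ and $G'$ depend only on spatial jets of $z$ and $\psi$.

\emph{1. Weights.} Choose $r\geq1$ so that $G$, $G'$ and $H_2$ have at most $r$ derivatives on any boson, and at most $r$ in total on the fermions. Define the \emph{order} $|I|$ of a derivative $\pa^I$ by counting $r$ for each $\pa_t$ and $1$ for each $\pa_i$. Fix $N\geq r$ so that the Lagrangian involves only bosonic jets of order at most $N$.

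Give a fermionic jet of order $|I|$ the \emph{weight} $|I|$, and a bosonic one the weight $\max(0,|I|-N)$. Let $\cA_w$ be the space of polynomials of total weight at most $w$, with coefficients that are smooth in the bosonic jets of weight zero. The Leibniz rule gives $\pa^I\cA_w\subset\cA_{w+|I|}$.

The spatial jets of $z$ and $\psi$, together with all jets of $\cE$ and $\chi$, form new coordinates. We give each new coordinate the order and weight of the jet it replaces. The function $\pa^IG$ involves only jets of order at most $|I|+r$, with fewer time derivatives than $\pa^I\dot z$. Since $r\leq N$, its weight is at most $\max(0,|I|+r-N)$. Likewise $\pa^IG'$ has weight at most $|I|+r$. By induction on the number of time derivatives, $\cA_w$ is the same in both coordinate systems. We shrink the neighborhood so that it is a ball in the jets of $\cE$ of weight zero. It will not be changed again.

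\emph{2. Division.} Every $X\in\cA_w$ of degree $2n$ can be written as
\begin{equation}
X\simeq-H_{2n}+\xi\cdot\cE+\zeta\cdot\chi,\qquad H_{2n}\in\cA_w,\quad\xi,\zeta\in\cA_{w+N}.\label{div}
\end{equation}
Here $H_{2n}$ depends only on spatial jets of $z$ and $\psi$, while $\xi$ has degree $2n$ and $\zeta$ has degree $2n-1$.

To see this, let $-H_{2n}$ be the value of $X$ when all jets of $\cE$ and $\chi$ vanish. Scaling these jets by $t$ and integrating $d/dt$ from $0$ to $1$ gives $X+H_{2n}=\sum_I(c_I\pa^I\cE+c_I'\pa^I\chi)$. The weights of $\pa^I\cE$ and $\pa^I\chi$ are at least $|I|-N$, so $c_I,c_I'\in\cA_{w-|I|+N}$. Partial integration gives (\ref{div}). The same argument, using only the jets of $\cE$, gives $\rho\simeq\xi\cdot\cE$ with $\xi$ of degree two.

\emph{3. Exclusion and invertibility.} For any positive integer $C$ there are at most $qC^d$ fermionic jets of order less than $C$. None can occur twice in a product. A nonzero monomial of degree $s$ therefore satisfies
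\begin{equation}
\text{weight}\;\geq\;C\,(s-qC^d).\label{pauli}
\end{equation}
Thus a bound on the weight which is linear in the degree implies a bound on the degree.

Consider a shift of the bosons by terms of degree at least two and of the fermions by terms of degree at least three, all in $\cA_w$. It acts on local functions by Taylor expansion. Each \emph{insertion} of the shift replaces a jet of order $|I|$, whose weight is at least $|I|-N$, by an element of $\cA_{w+|I|}$. It raises the weight by at most $w+N$ and the degree by at least two.

Write the substitution as $1+\Delta$. By (\ref{pauli}) the Taylor expansion is finite, and $\Delta^lX=0$ for large $l$, for every local $X$. Hence $\sum_l(-\Delta)^l$ inverts the substitution. The inverse respects products and derivatives, so it is again a local field redefinition.

\emph{4. Induction.} A shift of the bosons by constant linear combinations of $\xi$ cancels $\rho\simeq\xi\cdot\cE$ against the first variation of $\cL_0$. It leaves $\cL_0+\cL_2'$ and finitely many terms of degree at least four. For a term of degree $2m$ and weight $w$ define the \emph{excess}
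\begin{equation}
x=w-C(m-1).
\end{equation}
Choose the integer $C\geq5N$ so large that all present terms of degree at least four have $x\leq-5N$. Note that $\cL_0$ has $x=C$ and that $\cL_2'$ has $x\leq r\leq N$.

Let $n\geq2$. Suppose that the terms of degrees $4,\dots,2n-2$ depend only on spatial jets of $z$ and $\psi$, and that all terms of degree at least four have $x\leq-5N$. Apply (\ref{div}) to the term of degree $2n$, with $w=C(n-1)-5N$. Shift the bosons and the fermions by constant linear combinations of $\xi$ and $\zeta$, so that the first variations of $\cL_0$ and $\cL_2'$ cancel $\xi\cdot\cE+\zeta\cdot\chi$.

Each insertion raises the weight by at most $C(n-1)-3N$. An insertion of $\zeta$ raises $m$ by $n-1$, so it lowers $x$ by at least $3N$. An insertion of $\xi$ raises $m$ by $n$, so it lowers $x$ by at least $C+3N$. Apart from the cancelling terms, the new terms are the following:
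\begin{center}
\begin{tabular}{l|l|l}
origin & degree at least & excess at most\\ \hline
$\cL_0$, two or more $\xi$ & $4n$ & $C-2(C+3N)$\\
$\cL_2'$, at least one $\xi$ & $2n+2$ & $N-(C+3N)$\\
$\cL_2'$, two $\zeta$ & $4n-2$ & $N-6N$\\
degree $\geq4$, any insertion & $2n+2$ & $-5N-3N$
\end{tabular}
\end{center}
All of them have degree greater than $2n$ and excess at most $-5N$. The hypothesis therefore holds for $n+1$, with the same $C$.

At every stage a term of degree $2m\geq4$ has weight less than $Cm$. By (\ref{pauli}) it vanishes unless $m<qC^d$. The process thus ends after fewer than $qC^d$ steps, with $H=H_0+H_2+H_4+\dots$ a finite sum. The total redefinition is a finite composition of local maps with local inverses. \hfill$\square$

\medskip
No coupling has been assumed small, and the number of steps does not depend on the Grassmann algebra in which the fields take values. Lorentz invariance and supersymmetry remain local symmetries in the new variables, although they are no longer manifest.

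\subsection{Absence of ghosts}

Let $-Z$ be the coefficient of $\ddot\phi$ in $\delta L/\delta\phi$, so that $Z>0$ is the usual no-ghost condition of the scalar model. We can now state the main result.

\begin{theorem}\label{main}
Let $L$ be a generalized Galileon in three dimensions.
\begin{itemize}
\item[(a)] If $F_0$ satisfies (\ref{F0}), then (\ref{action}) is a smooth $N=1$ extension of $L$, with no derivatives of $F$ and with a first order fermion operator. It is ghost-free, to all orders in the fermions, near every point of the bosonic shell on the branch $F=F_0$ at which $Z>0$ and $k$ is positive definite.
\item[(b)] For every vacuum of $L$, and after adding a constant to $L$, there is such an extension which is ghost-free in a neighborhood of that vacuum.
\item[(c)] If $V$ is analytic, the vacuum in (b) can be made supersymmetric if and only if it is a local minimum of $V$. The necessity holds for any smooth Lorentz invariant superspace extension with algebraic $F$ and a positive first order fermion kinetic term at the vacuum.
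\end{itemize}
\end{theorem}

\emph{Proof.} (a) By Sec.~III and Lemma~\ref{lemG}, $\cL_0\simeq L\pm\frac12y^2$ and $\cL_2$ has the form (\ref{first}). Appendix~A shows that $L\simeq\hat L(\phi,\dot\phi,\pa_i\phi,\pa_i\pa_j\phi)$, and then $Z=\pa^2\hat L/\pa\dot\phi^2$. For $Z>0$ the Legendre transform $H_0$ with respect to $\dot\phi$ exists locally and is strictly convex in $p$.

We replace $\hat L$ by $p\dot\phi-H_0$ and leave all other terms unchanged. Since $p$ appears nowhere else, its algebraic elimination restores the original action exactly. Theorem~\ref{red} now applies.

(b) At $\phi=\phi_0$, $F=0$, with all derivatives zero, we have $Z=\kappa$ and $K^{ab}=\kappa\eta^{ab}$. Both are continuous and independent of $W$ and of the added constant. The claim follows from (a) and Lemma~\ref{lemF}.

(c) The vacuum is supersymmetric when $F=0$ there, so sufficiency is again Lemma~\ref{lemF}. For necessity, consider an extension with the vacuum $\phi=\phi_0$, $F=0$ and with linearized fermion Lagrangian $-\frac12\bar\psi(\kappa'\slashed\pa+m)\psi$, where $\kappa'>0$. Let $E_\phi$ and $E_F$ be the linearized bosonic Euler--Lagrange expressions. Supersymmetry of the quadratic action requires
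\begin{equation}
E_\phi+\slashed\pa E_F=(\kappa'\slashed\pa+m)M .
\end{equation}
The terms with one $\gamma$-matrix give $E_F=\kappa'F+m(\phi-\phi_0)$.

On constant fields, $\cL_0(\phi,F)$ is therefore strictly convex in $F$ near the vacuum. Moreover $\cL_0(\phi,0)=0$, since such configurations are invariant under supersymmetry and so $F_U=0$ for every $U$. The minimum of $\cL_0$ over $F$ is thus nonpositive, and it vanishes at $\phi_0$. This minimum equals $-V$ up to a constant, so $V$ has a local minimum at $\phi_0$. \hfill$\square$

\medskip
For the polynomial models (\ref{poly}) the condition on $k$ is explicit:
\begin{equation}
K^0{}_0>\big[(K^0{}_1)^2+(K^0{}_2)^2\big]^{1/2},\qquad K=\eta+6\alpha T_1+16\beta T_2 .
\end{equation}
It does not involve $W$.

Theorem~\ref{red} also applies in four dimensions. The quartic super-Galileon of \cite{FGK} adds to the free chiral multiplet an interaction which is quartic in the fields and has dimension ten. We use two of its published properties. Its bosonic part is the complex quartic Galileon and does not contain $F$ (Eq.~(2.29) of \cite{FGK}). It is invariant, up to a total derivative, under $\phi\to\phi+c+b_ax^a$ and $F\to F+\text{const}$ with complex parameters (Eqs.~(3.12) and (3.13) of \cite{RWY}).

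\begin{corollary}
The four-dimensional quartic super-Galileon, with any superpotential added, is ghost-free to all orders in the fermions near a supersymmetric vacuum.
\end{corollary}

\emph{Proof.} Count $F$ as one derivative of $\phi$. The bilinear part of the interaction then has two fermions, two bosons and five derivatives. Its contribution to the fermion equation is invariant under the shifts, so each boson carries at least two derivatives there. At most one derivative is left for the fermion, and the superpotential adds only a mass term. Since $\cL_2\simeq\frac12\psi\,\delta\cL_2/\delta\psi$, condition (ii) holds, and $k$ is that of the free theory at the vacuum.

Up to total derivatives, the bosonic interaction is a totally symmetric quartic form in $\mathrm{Re}\,\phi$ and $\mathrm{Im}\,\phi$. By polarization it is a linear combination of real quartic Galileons for linear combinations of these two fields. Identity (\ref{split}) removes $\ddot\phi$ and $\pa_i\dot\phi$ from each of them. A Legendre transform and $y=F+\overline{W'}$ then give (i), up to the normalization of $y$. \hfill$\square$

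\medskip
This settles the puzzle of \cite{RWY}. The proof uses no cancellation between the four-fermion terms and the boson-fermion couplings.

\subsection{Propagating ghosts in the fermionic sector}

The condition on $\cL_2$ cannot be dropped. The extensions of \cite{Q} are of the form (\ref{typeII}), with $\Lambda$ independent of $F$ and, for Galileons, a function of $\phi$, $\pi$ and $\Pi$. Put $\Lambda^{ab}=\pa\Lambda/\pa\Pi_{ab}$. The term $-\frac12\bar\psi M\psi_\Lambda$ and the rule (\ref{rule}) give
\begin{equation}
\cL_2\sim\tfrac12F\Lambda^{ab}\Sigma_{ab}.\label{bad}
\end{equation}
Eliminating $F=-W'/\Lambda$ gives the scalar model $L=-\frac12\Lambda Y-W'^2/2\Lambda$, for which
\begin{equation}
\frac{\pa L}{\pa\Pi_{ab}}=\tfrac12(F^2-Y)\Lambda^{ab}.
\end{equation}
Suppose that $W'\neq0$ and $\pa L/\pa\Pi_{ab}\neq0$ at some point of a bosonic solution. Then the coefficient in (\ref{bad}) is a nonzero symmetric tensor, and there is a frame in which its $00$ component does not vanish.

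In that frame $\cL_2$ is nondegenerate in $\dot\psi$, so $\psi$ and its momentum are independent. The components of $\psi$ anticommute with each other at equal times, but not with their momenta. A nonzero Hermitian operator whose square vanishes cannot act on a space with positive norm. We conclude:

\begin{lemma}
In the extensions (\ref{typeII}) with $\Lambda=\Lambda(\phi,\pi,\Pi)$, the fermion fluctuations contain states of negative norm wherever $W'\neq0$ and $\pa L/\pa\Pi_{ab}\neq0$.
\end{lemma}

This corrects the statement in \cite{Q} that the infinite family of Galileon extensions constructed there is free of ghosts. Pairing of bosonic and fermionic states does not protect these models, because a generic background breaks supersymmetry.

On the other hand, the three basic actions of \cite{Q} have $W=0$ and $\Lambda=1+c_3e_1+c_4e_2$. For them (\ref{bad}) vanishes on the bosonic shell $F=0$. Theorem~\ref{red} applies with $y=\sqrt\Lambda\,F$, and shows that they are ghost-free near the vacuum to all orders in the fermions.

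\section{Summary}

We have extended the supersymmetrization of three-dimensional Galileons to the whole generalized class, with potentials. The key ingredient is the invariant (\ref{LG}). It reproduces the cubic and quartic terms with arbitrary coefficient functions, does not couple to $F$ in the bosonic sector, and keeps the fermion operator of first order.

We have also shown that multi-fermion terms cannot introduce ghosts once the bosonic and bilinear parts are healthy. The reduction to canonical form is finite, local and invertible in any dimension. It makes the absence of ghosts an exact statement for our models, for the potential-free models of \cite{Q} and for the quartic model of \cite{FGK}.

These results are classical. They hold where the scalar and fermion kinetic terms are positive, which includes a neighborhood of the vacuum but need not include every background. We have not addressed hyperbolicity or the well-posedness of the Cauchy problem. A coupling to supergravity would require a version of Theorem~\ref{red} for gauge theories, which we leave open.

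\appendix

\section{Useful identities}

Forms of the Galileon action without $\ddot\phi$ are known, see for example \cite{Siv}. We derive the version needed above.

Both (\ref{gg}) and (\ref{normal}) are combinations of minors of $\Pi$. Hence $L\,d^3x$ is a three-form built from $dx^a$ and $d\pi_a$, with coefficients depending on $\phi$ and $\pi$. On any configuration
\begin{equation}
d\phi=\pi_adx^a,\qquad d\pi_1\wedge dx^1+d\pi_2\wedge dx^2=-d\pi_0\wedge dt .\label{contact}
\end{equation}
Consider a term $c\,d\pi_0\wedge\mu$, where $\mu$ is a product of the other differentials, and choose $\hat c$ with $\pa\hat c/\pa\pi_0=c$. Subtracting $d(\hat c\,\mu)$ removes $d\pi_0$.

After this step, the terms containing $dt$ involve no second derivatives other than $\pa_i\pa_j\phi$. A term without $dt$ is a product of three of the forms $d\pi_1,dx^1,d\pi_2,dx^2$. It is therefore a multiple of $d\pi_1\wedge dx^1+d\pi_2\wedge dx^2$, and by (\ref{contact}) a multiple of $d\pi_0\wedge dt$. Applying the first step to it leaves only terms with $dt$ and without $d\pi_0$. This proves $L\simeq\hat L(\phi,\dot\phi,\pa_i\phi,\pa_i\pa_j\phi)$.

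For the ordinary Galileons in any dimension, let $\hat e_n$ and $\hat T_n$ be built from $\pa_i\pa_j\phi$. Then
\begin{equation}
\phi\,e_n\simeq\tfrac{n+1}2\,\dot\phi^2\,\hat e_{n-1}+\phi\,\hat e_n ,\label{split}
\end{equation}
because both sides have the Euler--Lagrange expression $(n+1)\big(\hat e_n-\ddot\phi\,\hat e_{n-1}+\hat T_{n-2}^{ij}\pa_i\dot\phi\,\pa_j\dot\phi\big)$.

\section{Explicit components of the polynomial models}

For constant $\alpha$ and $\beta$, both $B^b{}_d$ and $\psi_{B^b{}_d}$ are divergence-free in $b$. Writing $\psi_J=2\tM\gamma^d\pa_b\psi-\pa_b(\tM\gamma^d\psi)$, the fermionic parts of the three terms in $\cL_G$ become
\begin{align}
BF_J&\simeq2\epsilon^{abc}\pi_aS_{cd}\,\pa_e\bar\psi\gamma^e\gamma^d\pa_b\psi,\\
JF_B&=\epsilon^{abc}\big(\pa_aF\,S_{cd}+\beta\pi_a\pa_c\pa_dF-\beta\,\pa_c\Sigma_{ad}\big)J_b{}^d,\\
-\bar\psi_B\psi_J&\simeq-2\epsilon^{abc}S_{cd}\,\pa_a\bar\psi\tM\gamma^d\pa_b\psi+2\beta\epsilon^{abc}\pi_a\,\pa_d\bar\psi\,\pa_c\tM\gamma^d\pa_b\psi .
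\end{align}
We use (\ref{curl}) and $\tau^{cd}=\epsilon^{abc}\pa_aJ_b{}^d$ throughout.

The two terms containing both $F$ and $S$ give $-3FS_{cd}\tau^{cd}$. The other two terms with $F$ combine into $\beta\epsilon^{abc}\pa_aF\,\Pi_{cd}J_b{}^d\simeq-\beta F\Pi_{cd}\tau^{cd}$. Their sum is $-FQ_{cd}\tau^{cd}$, since $Q=3S+\beta\Pi$. The four-fermion term is $\simeq-\beta\Sigma_{cd}\tau^{cd}$.

In the remaining terms the parts proportional to $\Sigma$ cancel, and we are left with
\begin{equation}
2\epsilon^{abc}\epsilon^{edf}\Big[\pi_a(S+\beta\Pi)_{cd}\,\pa_e\bar\psi\gamma_f\pa_b\psi+\pi_eS_{cd}\,\pa_a\bar\psi\gamma_f\pa_b\psi\Big]\simeq\epsilon^{abc}\epsilon^{def}\Pi_{ad}J_{be}Q_{cf}.
\end{equation}
By (\ref{epseps}) this equals $-(3\alpha T_1+8\beta T_2)^{ab}J_{ab}$. Adding the bosonic part of $\cL_G$, and (\ref{typeII}) with $\Lambda=1$, gives (\ref{poly}).

\begin{thebibliography}{99}
\bibitem{kinf} C. Armendariz-Picon, T. Damour and V. Mukhanov, arXiv:hep-th/9904075.
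\bibitem{NRT} A. Nicolis, R. Rattazzi and E. Trincherini, arXiv:0811.2197.
\bibitem{dRT} C. de Rham and A. J. Tolley, arXiv:1003.5917.
\bibitem{Horndeski} G. W. Horndeski, Int. J. Theor. Phys. {\bf 10} (1974) 363.
\bibitem{DGSZ} C. Deffayet, X. Gao, D. A. Steer and G. Zahariade, arXiv:1103.3260.
\bibitem{KLO1} J. Khoury, J.-L. Lehners and B. A. Ovrut, arXiv:1012.3748.
\bibitem{Adam} C. Adam, J. M. Queiruga, J. Sanchez-Guillen and A. Wereszczynski, arXiv:1107.4370.
\bibitem{KLO2} J. Khoury, J.-L. Lehners and B. A. Ovrut, arXiv:1103.0003.
\bibitem{KLO3} M. Koehn, J.-L. Lehners and B. A. Ovrut, arXiv:1302.0840.
\bibitem{FGK} F. Farakos, C. Germani and A. Kehagias, arXiv:1306.2961.
\bibitem{Elvang} H. Elvang, M. Hadjiantonis, C. R. T. Jones and S. Paranjape, arXiv:1712.09937.
\bibitem{Q} J. M. Queiruga, Phys. Rev. D {\bf 95} (2017) 125001, arXiv:1612.04727.
\bibitem{KSY1} R. Kimura, Y. Sakakihara and M. Yamaguchi, arXiv:1704.02717.
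\bibitem{KSY2} R. Kimura, Y. Sakakihara and M. Yamaguchi, arXiv:1805.10963.
\bibitem{RWY} D. Roest, P. Werkman and Y. Yamada, arXiv:1710.02480.
\bibitem{DGS} C. Deffayet and S. Garcia-Saenz, arXiv:2004.11619.
\bibitem{GT} A. Ganz and A. Tsampodimos, arXiv:2610.17501.
\bibitem{GK} C. Grosse-Knetter, arXiv:hep-ph/9306321.
\bibitem{CHY} T.-C. Cheng, P.-M. Ho and M.-C. Yeh, arXiv:hep-th/0206077.
\bibitem{KT} S. M. Kuzenko and S. J. Tyler, arXiv:1102.3043.
\bibitem{KS} Z. Komargodski and N. Seiberg, arXiv:0907.2441.
\bibitem{Siv} V. Sivanesan, arXiv:1111.3558.
\end{thebibliography}

\end{document}
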